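\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{cleveref}
\usepackage{fullpage}
\usepackage{microtype}

\newcommand{\rr}{\mathbb R}
\newcommand{\MSAT}{\mathcal{M}\text{-2SAT}}
\newcommand{\gr}{\operatorname{top}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Certificates for the Boundary-Boundary Art-Gallery Problem\\ and Tight Bounds for $\MSAT$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The boundary-boundary art-gallery problem asks whether $k$ guards standing on the boundary of a polygon can see the whole boundary. Stade proved that it is in NP, by way of a continuous constraint satisfaction problem called $\MSAT$. He also solved $\MSAT$ in quasi-polynomial time and asked whether polynomial time is possible.

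We strengthen the NP-membership in two ways. For a polygon with $n$ vertices, a certificate of $\mathcal O(k\log n)$ bits is enough, however large the coordinates are. Moreover, satisfiability is in NP for arbitrary Boolean combinations of bilinear inequalities in two variables each.

We then solve $\MSAT$ with $n$ variables and input length $L$ in time $n^{(1/2+o(1))\log_2 n}L^{\mathcal O(1)}$, and in the same time we list the values that a given variable can take. For the second task the constant $1/2$ is optimal, since these values can form $n^{(1/2-o(1))\log_2 n}$ intervals. For the decision problem, any smaller constant would give an exponential saving over exhaustive search for the satisfiability of branching programs. A polynomial-time algorithm would solve SAT with $m$ variables in time $2^{\mathcal O(\sqrt m)}$, even if it only handled instances with one nonlinear constraint.
\end{abstract}

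\tableofcontents

\newpage

\section{Introduction}

\paragraph{Guarding the boundary from the boundary.}

Let $P$ be a closed polygon, possibly with holes. Two points see each other when the segment joining them stays in $P$. In the boundary-boundary art-gallery problem, we are given $P$ and $k$, and must decide whether $k$ guards on $\partial P$ can together see all of $\partial P$. If either the guards or the points to be watched may range over all of $P$, then the problem becomes $\exists\rr$-complete \cite{AAM,StadePB}. Stade \cite{Stade} showed that the boundary-boundary variant is in NP, although its optimal solutions can be irrational.

\paragraph{The problem $\MSAT$.}

His proof is a nondeterministic reduction to the following problem. Let $\mathcal M$ be the class of increasing bijections $\rr\to\rr$ made of finitely many fractional-linear pieces $(ax+b)/(cx+d)$ with integer coefficients. An instance of $\MSAT$ has variables $v_1,\dots,v_n$, each with a compact range with rational endpoints. Its constraints have the form
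\[x\le f(y),\]
where $f\in\mathcal M$ and $x,y$ are \emph{literals}, that is, among $\pm v_1,\dots,\pm v_n$. The \emph{value set} of a variable is the set of values that it takes in solutions. Describing it amounts to eliminating all the other variables.

We write $L$ for the length of the input and $\beta$ for the largest bit length of an integer in it. Logarithms are to base $2$.

\paragraph{Old and new bounds.}

Stade showed that $\MSAT$ is in NP and can be solved in quasi-polynomial time. He asked whether it is in P, and whether other continuous problems with two variables per constraint are in NP. \Cref{tab:bounds} compares his bounds with ours.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
&Stade \cite{Stade}&This paper\\
\hline
Certificate for $k$ guards&$(n\beta)^{\mathcal O(1)}$ bits&$\mathcal O(k\log n)$ bits\\
Constraints shown to be in NP&monotone, closed, bounded&all bilinear constraints\\
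Bits per variable in $\MSAT$&$\mathcal O(\beta n^{2\log 3})$&$\Theta(\beta n)$\\
Time for $\MSAT$&$n^{\mathcal O(\log n)}L^{\mathcal O(1)}$&$n^{(1/2+o(1))\log n}L^{\mathcal O(1)}$\\
Lower bound for value sets&--&$n^{(1/2-o(1))\log n}$ intervals\\
\hline
\end{tabular}
\caption{Summary of results. In the first row, $n$ is the number of vertices of the polygon.}
\label{tab:bounds}
\end{center}
\end{table}

\subsection{Background and related work}

\paragraph{Linear constraints in two variables.}

Systems of linear inequalities with two variables each have a structure theory based on paths and cycles, due to Shostak \cite{Shostak}, and can be solved in polynomial time \cite{AS,Megiddo}. Bodirsky and Mamino \cite{BM} extended the polynomial bound to all semilinear constraints that are preserved by taking medians. This covers the instances of $\MSAT$ whose functions are piecewise affine. We also use medians, in a continuous version of the propagation method of Even, Itai and Shamir \cite{EIS} for Boolean 2SAT.

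\paragraph{Tight constraints.}

It is well known that a vertex of a linear system with two variables per inequality is determined by a forest of tight constraints, together with one more constraint for each tree. Our certificates are a bilinear version of this fact. For arbitrary monotone maps, Gershuni \cite{Gershuni} recently showed how to rebuild a solution from the bounds and from its values on tight closed walks. He does not give a method for finding those values, which is the task of our algorithm.

\paragraph{Parametric shortest paths.}

When the edge weights of a graph depend linearly on a parameter, the shortest path changes at most $n^{\log n+\mathcal O(1)}$ times, by a halving argument of Gusfield \cite{Gusfield}. Gajjar and Radhakrishnan \cite{GR} extended this to polynomial weights, and Stade's algorithm rests on a similar halving. We add to it the idea, familiar from Ullman and Yannakakis \cite{UY}, that a small random set of vertices meets long paths.

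Carstensen \cite{Carstensen} proved a lower bound of $n^{\Omega(\log n)}$, which was reworked by Mulmuley and Shah \cite{MS} and made planar in \cite{GR}. From these constructions we take the use of mirrored copies of a graph, and of vertex labels that are shifted by the digits of the parameter. We need two further features. The weights of our paths are prescribed exactly, so that a computation can be run on the digits, and the copies share their vertices, which gives the sharp constant. Creating hardness with a single nonconvex quadratic term is an idea that also appears in the work of Pardalos and Vavasis \cite{PV}.

\paragraph{Hardness assumptions.}

Quasi-polynomial lower bounds have usually been based on the exponential time hypothesis. A refutation of that hypothesis was announced in October 2026 \cite{NoETH} (see also \cite{SH}), and we use neither the hypothesis nor its refutation. We instead give an unconditional reduction from the satisfiability of branching programs, which includes that of CNFs and De Morgan formulas. Abboud, Hansen, Vassilevska Williams and Williams \cite{AHVW} proposed branching programs as a source of hardness.

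\subsection{Our results}

Call a real number \emph{quadratic of size $B$} if it is a root of a nonzero polynomial of degree at most $2$ whose coefficients are integers with at most $B$ bits.

\begin{restatable}{theorem}{thmguards}\label{thm:guards}
Let $P$ be a polygon, possibly with holes, with $n$ vertices whose coordinates are $\beta$-bit integers. If $k\le n$ guards on $\partial P$ can see $\partial P$, then this has a certificate of $\mathcal O(k\log n)$ bits that can be checked in time polynomial in $n$ and $\beta$. The certificate encodes guards whose coordinates are quadratic of size $\mathcal O(k\beta)$.
\end{restatable}

So the certificate is, up to a constant factor, no longer than a list of $k$ vertices. The same method removes the assumptions of monotonicity, closedness and boundedness from the NP-membership of $\MSAT$. A polynomial is \emph{bilinear} if it has the form $c_1x_ix_j+c_2x_i+c_3x_j+c_4$, where we allow $i=j$.

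\begin{restatable}{theorem}{thmbilinear}\label{thm:bilinear}
Satisfiability over $\rr$ is in NP for Boolean formulas whose atoms are sign conditions on bilinear polynomials with integer coefficients.
\end{restatable}

Both theorems are proved in \Cref{sec:certificates}. In \Cref{sec:algorithm} we give a faster algorithm for $\MSAT$. Each of the roughly $\log n$ rounds of Stade's algorithm takes minima of about $2n$ functions, so its analysis gives at best the exponent $(1+o(1))\log n$. We halve this.

\begin{restatable}{theorem}{thmalgorithm}\label{thm:algorithm}
A deterministic algorithm decides $\MSAT$ in time $2^{\frac12\log^2n+\mathcal O(\log^{3/2}n)}L^{\mathcal O(1)}$. For a satisfiable instance it also finds a solution, and it lists the intervals that make up the value set of any given variable.
\end{restatable}

In \Cref{sec:lower} we show that the constant $\frac12$ is the right one.

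\begin{restatable}{theorem}{thmcomponents}\label{thm:components}
There are instances of $\MSAT$ with $n$ variables and length $n^{\mathcal O(1)}$ in which the value set of one variable has $n^{(1/2-o(1))\log n}$ connected components.
\end{restatable}

Together, \Cref{thm:algorithm,thm:components} determine the exponent for computing value sets, with no complexity assumption. Since $\MSAT$ is in NP, an unconditional lower bound of this kind for the decision problem would separate P from NP. There we prove a reduction with the same constant.

\begin{restatable}{theorem}{thmreduction}\label{thm:reduction}
Given a branching program with $m$ inputs and $s$ nodes, one can construct, in time polynomial in its size, an instance of $\MSAT$ with at most $s\cdot2^{(1+o(1))\sqrt{2m}}$ variables that is satisfiable if and only if the program accepts some input. With $s\cdot 2^{(2+o(1))\sqrt m}$ variables, one can arrange that all constraints but one are affine.
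\end{restatable}

Here ``its size'' is the size of the instance constructed. The theorem has two consequences.
\begin{itemize}
\item If $\MSAT$ is in P, even for instances with a single constraint that is not affine, then satisfiability of branching programs can be decided in time $s^{\mathcal O(1)}2^{\mathcal O(\sqrt m)}$. In particular, 3SAT can be decided in time $2^{\mathcal O(\sqrt m)}$.
\item If $\MSAT$ can be decided in time $n^{(1/2-\epsilon)\log n}L^{\mathcal O(1)}$, where $0<\epsilon<\frac12$, then satisfiability of branching programs of size $2^{o(\sqrt m)}$ can be decided in time $2^{(1-2\epsilon+o(1))m}$.
\end{itemize}
We are not aware of algorithms with either of these running times for branching programs.

\section{The boundary-boundary art-gallery problem and bilinear constraints}\label{sec:certificates}

We use some standard facts about quadratic numbers of size $B$ (see \cite{BPR}). Distinct ones differ by at least $2^{-\mathcal O(B)}$. The sign of a bilinear integer polynomial at two of them can be found in polynomial time. Applying a fractional-linear map with $B'$-bit coefficients gives a quadratic number of size $B+\mathcal O(B')$.

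\subsection{Extreme solutions}

Let $\mathcal P$ be a finite set of real bilinear polynomials in $x_1,\dots,x_k$. A \emph{sign class} of $\mathcal P$ is a maximal set of points on which every member of $\mathcal P$ has constant sign. We can view a member involving two variables as a polynomial in either one, with coefficients that are polynomials in the other. Let $\mathcal P^+$ consist of $\mathcal P$ and all these coefficients.

Call $p=c_1x_ix_j+c_2x_i+c_3x_j+c_4$ \emph{regular} if $i\ne j$ and $c_1c_4\ne c_2c_3$. At a zero of a regular polynomial we have $c_1x_j+c_2\neq0$, and so
\begin{equation}\label{eq:solve}
x_i=-\frac{c_3x_j+c_4}{c_1x_j+c_2}.
\end{equation}
This is an invertible fractional-linear map. If $i\ne j$ and $p$ is not regular, then $p$ is the product of an affine function of $x_i$ and an affine function of $x_j$.

A \emph{skeleton} is a rooted forest on $\{1,\dots,k\}$ with labels. Each edge $\{i,j\}$ is labelled by a regular member of $\mathcal P$ in $x_i$ and $x_j$. Each tree is labelled by one bit and by a member of $\mathcal P^+$ whose variables lie in that tree.

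We \emph{decode} a skeleton one tree at a time. Let $t$ stand for the variable at the root. Composing the maps \eqref{eq:solve} expresses each variable of the tree as $x_i=\varphi_i(t)$, with $\varphi_i$ fractional linear. Substituting these into the label of the tree and clearing denominators gives a polynomial in $t$ of degree at most $2$. We set $t$ to its least or its greatest real root, according to the bit. Decoding fails if this polynomial is zero or has no real root, or if a denominator vanishes.

\begin{lemma}\label{lem:skeleton}
Let $Z\subseteq\rr^k$ be a nonempty compact union of sign classes of $\mathcal P$, and let $a$ be its lexicographically greatest point. Then some skeleton decodes to $a$. If $\mathcal P$ has $\beta$-bit integer coefficients, then every $a_i$ is quadratic of size $\mathcal O(k\beta)$.
\end{lemma}

\begin{proof}
Join $i$ and $j$ whenever a regular member of $\mathcal P$ in $x_i$ and $x_j$ vanishes at $a$, and choose a rooted spanning tree in each component. Fix a component $I$, and let $t_0$ be the coordinate of $a$ at its root. For $t$ near $t_0$, let $x(t)$ have coordinates $\varphi_i(t)$ for $i\in I$ and $a_i$ for $i\notin I$. So $x(t_0)=a$.

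We need a member of $\mathcal P^+$ with variables in $I$ that vanishes at $a$, but not identically along $x(t)$. Suppose there is none. We claim that every $p\in\mathcal P$ that vanishes at $a$ then vanishes along $x(t)$. This is clear if all or none of its variables are in $I$. Otherwise $p$ involves $x_i$ and $x_j$ with $i\in I$ and $j\notin I$. It is not regular, so $p=p_1(x_i)p_2(x_j)$ with $p_1,p_2$ nonconstant and affine. Some nonzero multiple of $p_1$ is in $\mathcal P^+$, so $p_1(a_i)\ne0$ by our supposition. Hence $p_2(a_j)=0$, which proves the claim.

By continuity, $x(t)$ lies in the sign class of $a$ for $t$ near $t_0$. For the least $i\in I$, the map $\varphi_i$ is strictly monotone near $t_0$. So moving $t$ in one of the two directions gives a lexicographically greater point of $Z$, a contradiction.

The matrix of $\varphi_i$ is a product of fewer than $k$ matrices with $\beta$-bit entries. Its entries have $\mathcal O(k\beta)$ bits, and the size bound follows.
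\end{proof}

The lemma applies to the solution set of an instance of $\MSAT$. We put into $\mathcal P$ the range conditions, the denominator $cy+d$ and the polynomial $x(cy+d)-(ay+b)$ of each piece, and a polynomial defining each breakpoint, together with its derivative. A breakpoint is a point where two different pieces agree, so it is quadratic of size $\mathcal O(\beta)$. Thus the lexicographically greatest solution has quadratic coordinates of size $\mathcal O(n\beta)$. The system $v_1=1$, $v_i=2^{\beta-1}v_{i+1}$ shows that this order is best possible.

\subsection{Certificates for guards}

\thmguards*

\begin{proof}
The certificate begins by naming an edge of $P$ for each guard. Parameterize these edges affinely, so that guard $i$ stands at $\mathbf g_i(x_i)$ with $x_i\in[0,1]$. Let $Z\subseteq[0,1]^k$ be the set of parameters for which the guards see $\partial P$. This set is closed. Indeed, along a convergent sequence in $Z$, any given boundary point is seen infinitely often by the same guard, and a limit of segments in $P$ lies in $P$.

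Fix an edge $e$ of $P$ and parameterize it by $\mathbf q(s)$, $s\in[0,1]$. The segment from $\mathbf g_i$ to $\mathbf q$ leaves $P$ if it properly crosses an edge. If it does not, then the vertices on it cut it into open pieces, each starting on $\partial P$. Such a piece lies in $P$ exactly when its initial direction points into the closed wedge that $P$ occupies at its starting point. So visibility can be decided in polynomial time from the signs of the orientation determinants and coordinate differences of $\mathbf g_i$, $\mathbf q$ and the vertices. Each of these quantities has the form
\[A(x_i)s+B(x_i),\]
where $A$ and $B$ are affine with $\mathcal O(\beta)$-bit integer coefficients. Let $\mathcal Q_e$ be the set of these polynomials for all $i$, together with $s$ and $s-1$.

Let $\mathcal P$ contain all $x_i$ and $x_i-1$. For every $e$ and all members $As+B$ and $A's+B'$ of $\mathcal Q_e$, let it also contain $A$, $B$ and $AB'-A'B$. These are $n^{\mathcal O(1)}$ bilinear polynomials. Their signs determine the order of the roots, in $s$, of the members of $\mathcal Q_e$, and the signs of all members at and between these roots. So they determine, in polynomial time, whether all of $e$ is seen.

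Hence $Z$ is a compact union of sign classes of $\mathcal P$. The rest of the certificate is the skeleton given by \Cref{lem:skeleton}, which takes $\mathcal O(k\log n)$ bits. The verifier decodes it, evaluates the signs of $\mathcal P$, and checks that the decoded point is in $Z$.
\end{proof}

\subsection{Strict and unbounded constraints}

\thmbilinear*

\begin{proof}
Take a solution in $\rr^k$, and let $\sigma_p$ be the sign there of each polynomial $p$ in the formula. For $\epsilon>0$, define $Z_\epsilon$ by the conditions
\[|\epsilon x_i|\le1,\qquad p=0\ \text{ if }\sigma_p=0,\qquad \sigma_pp-\epsilon\ge0\ \text{ if }\sigma_p\ne0.\]
This set is compact and consists of solutions, and it is nonempty for small $\epsilon$. A skeleton only names polynomials from this list and their coefficients, so there are finitely many skeletons, independently of $\epsilon$. By \Cref{lem:skeleton}, one of them decodes to a point of $Z_\epsilon$ for arbitrarily small $\epsilon$.

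The statement that this skeleton decodes to a point of $Z_\epsilon$ is a conjunction of conditions, each involving $\epsilon$ and the root variables of at most two trees. Each condition is a first-order formula with a bounded number of variables, whose polynomials have polynomial degree and bit length. For a bounded number of variables, quantifier elimination preserves such polynomial bounds \cite[Chapter 14]{BPR}. A nonzero root of an integer polynomial with $B$-bit coefficients has absolute value at least $2^{-B-1}$. So each condition has a constant truth value on $(0,\epsilon_0]$, where $\epsilon_0=2^{-L^{\mathcal O(1)}}$ is a power of two, and this value must be true.

Decoding at $\epsilon_0$ gives a solution whose coordinates are quadratic of polynomial size. This solution is the certificate.
\end{proof}

\section{An algorithm for $\MSAT$}\label{sec:algorithm}

Fix an instance, and let $N=2n$ be the number of literals. By adding variables we may assume $N\ge16$. Throughout this section, $Q$ denotes a quantity bounded by
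\[2^{\frac12\log^2n+\mathcal O(\log^{3/2}n)}L^{\mathcal O(1)}.\]

Following \cite{Stade}, we view the instance as a graph on the literals. A constraint $x\le f(y)$ gives an edge from $y$ to $x$ carrying $f$. It also gives an edge from $-x$ to $-y$ carrying $\widetilde f(c)=-f^{-1}(-c)$, which expresses the same condition. We identify a walk $p$ with the composition of its functions.

A vector $u$ indexed by the literals is \emph{admissible} if $u_x\le f(u_y)$ for every edge from $y$ to $x$ carrying $f$. In that case $u_x\le p(u_y)$ for every walk $p$ from $y$ to $x$. Put $\bar u_x=-u_{-x}$, and let $b^0_x$ be the upper end of the range of $x$. The solutions are the admissible vectors $u\le b^0$ with $\bar u=u$.

If $u$ is admissible, then so is $\bar u$. The coordinatewise maximum of two admissible vectors and the coordinatewise median of three are admissible, since all the functions are increasing. The set of admissible vectors is also closed. So if there is an admissible vector $u\le b$, then there is a greatest one, which we call $\gr(b)$.

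\subsection{Compressing cycles}

\begin{lemma}\label{lem:cycles}
In time $Q$, we can compute a list of functions in $\mathcal M$ with at most $Q$ pieces in total, each having coefficients with $\mathcal O(N\beta)$ bits, such that the following holds. For every literal $z$ and simple cycle $p$ from $z$ to itself, the list contains a function $E\le p$ that is a pointwise minimum of closed walks at $z$. Each function is listed with its literal $z$.
\end{lemma}

\begin{proof}
We first construct hitting sets. Let $\Delta=2^{\lceil\sqrt{\log N}\rceil}$ and $t=2\lceil\sqrt{\log N}\rceil+1$. Choose a prime $\pi\in[N,2N]$, and identify the literals with distinct residues modulo $\pi$. A \emph{key} is a sequence of $t$ affine permutations of $\{0,\dots,\pi-1\}$. There are $2^{\mathcal O(\log^{3/2}N)}$ keys. Given a key, let $H(m)$ be the set of literals that at least one of the permutations sends below $\pi\Delta/m$. Then
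\[|H(m)|\le t(\pi\Delta/m+1).\]

Fix a set of $m$ literals. If $m\le\Delta$, it is contained in $H(m)$. Otherwise, the number of its members that one random permutation sends below $\pi\Delta/m$ has mean at least $\Delta$. The variance is at most the mean, because the images of two literals form a uniformly random pair of distinct residues. By Chebyshev's inequality, a random key makes $H(m)$ miss the set with probability at most $\Delta^{-t}<N^{-2}$. A simple cycle has at most $N^2$ sets of consecutive vertices. So for each simple cycle there is a key such that, for every $m$, the set $H(m)$ meets every $m$ consecutive vertices of the cycle. We carry out the following computation for every key.

Let $\kappa=\lceil\log N\rceil$ and $J=\kappa+2$, and define
\[\ell_0=1,\qquad m_j=\lceil\ell_j/\kappa\rceil,\qquad \ell_{j+1}=2\ell_j-m_j+1.\]
Then $\ell_j\ge(2-1/\kappa)^j\ge2^j/4$ for $j\le J$, and in particular $\ell_J\ge N$. Let $E^0_{y,x}$ be the minimum of the edges from $y$ to $x$, and put
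\[E^{j+1}_{y,x}=\min\Big(E^j_{y,x},\ \min_{h\in H(m_j)}E^j_{h,x}\circ E^j_{y,h}\Big).\]
An empty minimum is $+\infty$. Our list consists of the finite functions $E^J_{z,z}$.

Fix a simple cycle at $z$ and a key that suits it. We show by induction that $E^j_{y,x}\le p$ for each subwalk $p$ of the cycle from $y$ to $x$ with between $1$ and $\ell_j$ edges. This is clear for $j=0$. Suppose that $p$ has length $\ell\in(\ell_j,\ell_{j+1}]$. Cutting $p$ at any position from $\ell-\ell_j$ to $\ell_j$ gives two nonempty parts of length at most $\ell_j$. There are at least $m_j$ such positions, so one of them holds a vertex of $H(m_j)$. The claim for $p$ follows from the claims for the two parts. Taking $j=J$ gives the required function $E$.

It remains to count pieces. The composition of two functions with at most $R$ pieces each has at most $2R$ pieces. The minimum of $K$ functions with at most $R$ pieces each has $\mathcal O(RK\log(K+1))$ pieces. To see this, cut $\rr$ into $\mathcal O(R)$ intervals, each with at most $K$ of the breakpoints in its interior. On each interval we have at most $2K$ arcs, and two different fractional-linear maps agree at most twice. The lower envelope of such arcs has $\mathcal O(K\log(K+1))$ pieces, by the bounds for Davenport--Schinzel sequences of order $4$ \cite{SA}.

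Since $m_j\ge2^j/(4\kappa)$, we have $|H(m_j)|+1\le(N/2^j)2^{\mathcal O(\sqrt{\log N})}$. So the number of pieces of any of our functions is at most
\[L^{\mathcal O(1)}\prod_{j<J}\frac N{2^j}\,2^{\mathcal O(\sqrt{\log N})}\le Q.\]
Each piece is a composition of at most $2^J<8N$ input pieces, so its coefficients have $\mathcal O(N\beta)$ bits. Each breakpoint is a point where two different pieces agree, so it is quadratic of size $\mathcal O(N\beta)$. Compositions and minima can be computed by scanning the sorted breakpoints, spending polynomial time between consecutive ones.
\end{proof}

\subsection{Greatest admissible vectors}

Let $A_0$ be the set of pairs $(z,d)$ such that $d$ is a real fixed point of a non-identity piece of a function listed with $z$ in \Cref{lem:cycles}. So $|A_0|\le Q$.

For a set $A$ of pairs and a literal $x$, define a set of \emph{candidates} $C_x(A)$ as follows. For each $(z,d)\in A$, include the least value of $p(d)$ over all walks $p$ from $z$ to $x$ with at most $N$ edges, if there are any. The empty walk is allowed. If $d$ is quadratic of polynomial size, then so is this value, and $N$ rounds of the Bellman--Ford algorithm find it in polynomial time.

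\begin{lemma}\label{lem:candidates}
Suppose that $u=\gr(b)$ exists. If $A$ contains $A_0$ and every pair $(z,b_z)$ with $u_z=b_z$, then $u_x\in C_x(A)$ for all $x$.
\end{lemma}

\begin{proof}
Call an edge \emph{tight} if its inequality holds with equality at $u$. Let $R$ be the set of literals from which $x$ can be reached along tight edges, including $x$ itself. It is enough to find $z\in R$ with $(z,u_z)\in A$. For then a simple tight path from $z$ sends $u_z$ to $u_x$, and no walk gives a smaller value.

We may assume that $u_z<b_z$ for all $z\in R$. Suppose that some simple tight cycle $p$ at some $z\in R$ has $p(c)<c$ for all $c$ slightly greater than $u_z$. Take $E\le p$ from \Cref{lem:cycles}. Admissibility gives $E(u_z)\ge u_z$, while $E(c)<c$ just to the right of $u_z$. So $u_z$ is a fixed point of a non-identity piece of $E$, and $(z,u_z)\in A_0$.

Otherwise, since cycles are piecewise fractional linear, every simple tight cycle $p$ at every $z\in R$ has $p(c)\ge c$ just to the right of $u_z$. We show that this is impossible. For small $\epsilon>0$ and $y\in R$, let $u'_y$ be the least value of $q(u_z+\epsilon)$ over all $z\in R$ and all simple tight paths $q$ from $z$ to $y$, including the empty path. For $y\notin R$, let $u'_y=u_y$. Then $u_y<u'_y\le u_y+\epsilon$ on $R$, and $u'\le b$.

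The vector $u'$ satisfies the edges that end outside $R$, and for small $\epsilon$ it satisfies the edges that are not tight. Consider a tight edge carrying $f$ from $y$ to $y'\in R$. Then $y\in R$. Append this edge to the path that attains $u'_y$. The result is either a simple path to $y'$, or a simple path to $y'$ followed by a simple tight cycle, which does not decrease the value. In both cases $f(u'_y)\ge u'_{y'}$. So $u'$ is admissible, contradicting the maximality of $u$.
\end{proof}

\begin{lemma}\label{lem:descent}
If the entries of $b$ are quadratic of polynomial size, then in time $Q$ we can compute $\gr(b)$ or report that it does not exist.
\end{lemma}

\begin{proof}
Let $A$ consist of $A_0$ and all the pairs $(z,b_z)$, and sort each set $C_x(A)$. Start with each $u_x$ equal to its greatest candidate. While some $u_x$ exceeds $b_x$, or exceeds $f(u_y)$ for an edge into $x$, replace it by the next smaller candidate. If there is none, report that $\gr(b)$ does not exist.

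If $\gr(b)$ exists, then by \Cref{lem:candidates} and monotonicity we always have $u\ge\gr(b)$. If the process ends normally, then $u$ is admissible and $u\le b$, so $u=\gr(b)$. There is at most one step per candidate, and each takes polynomial time.
\end{proof}

\subsection{Finding solutions and value sets}

\begin{lemma}\label{lem:median}
Suppose that the instance is satisfiable.
\begin{enumerate}
\item For $b\le b^0$, there is a solution $a\le b$ if and only if $u=\gr(b)$ exists and $\bar u\le u$.
\item Let $\Pi$ be the value set of a literal $v$, and let $\min\Pi\le c\le\max\Pi$. Then $c\in\Pi$ if and only if some admissible $u\le b^0$ has $u_v=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is a solution and $u\le b^0$ is admissible, then $\med(u,\bar u,a)$ is a solution. Indeed, it is admissible, it is fixed by the bar operation, and it is at most $\max(u,a)\le b^0$.

For the first statement, a solution $a\le b$ gives $\bar u\le\bar a=a\le u$. Conversely, if $\bar u\le u$ and $a$ is any solution, then $\med(u,\bar u,a)\le u\le b$.

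For the second statement, suppose that $u_v=c$. Choose a solution $a$ with $a_v=\max\Pi$ if $\bar u_v\le c$, and with $a_v=\min\Pi$ otherwise. Then $\med(u,\bar u,a)$ has value $c$ at $v$. The converse is immediate.
\end{proof}

\thmalgorithm*

\begin{proof}
Suppose first that the instance is satisfiable, and let $a_1,\dots,a_n$ be the values of the variables in the lexicographically greatest solution. By \Cref{lem:skeleton}, they are quadratic of size $\mathcal O(n\beta)$. Assume that we know $a_1,\dots,a_{i-1}$. For rational $c$, we have $a_i\ge c$ exactly when some solution has $v_j=a_j$ for $j<i$ and $-v_i\le-c$. These conditions are upper bounds on literals, so \Cref{lem:descent,lem:median} decide this in time $Q$.

Binary search now gives polynomially many bits of $a_i$. From bounds on the degree and the coefficient length of an algebraic number, and an approximation with polynomially many bits, its minimal polynomial can be recovered in polynomial time \cite{KLL}. So we obtain $a_i$ exactly. On an arbitrary instance we run the same procedure, and reject if a recovered number violates the size bound or cannot be found. At the end we check the assignment. This decides satisfiability.

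Now let $\Pi$ be the value set of a variable $v$ in a satisfiable instance. It is compact and semialgebraic, so it is a finite union of closed intervals. Running the procedure with $v$ or $-v$ in first place gives $\max\Pi$ and $\min\Pi$. For $c$ between these, let $b^c$ be $b^0$ with the entry at $v$ replaced by $c$. By \Cref{lem:median},
\begin{equation}\label{eq:predecessor}
\gr(b^c)_v=\max\{c'\in\Pi:c'\le c\}.
\end{equation}

Let $A_1$ consist of $A_0$ and the pairs $(z,b^0_z)$. If $c'<\max\Pi$ is the right endpoint of a component of $\Pi$, take $c\notin\Pi$ just above it. Then $\gr(b^c)_v=c'<c$, so \Cref{lem:candidates} gives $c'\in C_v(A_1)$. By the same argument for $-v$, every left endpoint other than $\min\Pi$ is in $-C_{-v}(A_1)$.

We therefore know at most $Q$ points of $[\min\Pi,\max\Pi]$ that include all the endpoints. Add a rational point of polynomial size between each two consecutive ones. It remains to decide which of these test points are in $\Pi$. Add $(v,c)$ to $A_1$ for every test point $c$. The resulting candidate sets have size at most $Q$ and contain the entries of all the vectors $\gr(b^c)$. These vectors decrease as $c$ decreases. So we can treat the test points in decreasing order, each time resuming the descent of \Cref{lem:descent} where it stopped, and apply \eqref{eq:predecessor}. The whole sweep takes at most one step per candidate.
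\end{proof}

\section{Lower bounds for $\MSAT$}\label{sec:lower}

We first show that $\MSAT$ can approximately express the absence of negative cycles in a graph whose weights are quadratic in a parameter $\lambda$. We then build graphs whose light paths read the digits of $\lambda$.

\subsection{From weighted graphs to constraints}

\begin{lemma}\label{lem:convert}
Let $G$ be a directed graph with $n$ vertices and edge weights $\omega_e(\lambda)=a_e+b_e\lambda+c_e\lambda^2$ with rational coefficients, and let $\Lambda\ge0$ be an integer. In polynomial time, we can construct an instance of $\MSAT$ with $n+1$ variables, one of which is $z$ with range $[0,\Lambda]$, such that for all $\lambda\in[0,\Lambda]$:
\begin{itemize}
\item if every simple cycle has weight at least $1$ at $\lambda$, then there is a solution with $z=\lambda$;
\item if there is a solution with $z=\lambda$, then every simple cycle has weight greater than $-1$ at $\lambda$.
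\end{itemize}
There is one non-affine constraint for each edge with $c_e\ne0$, and all other constraints are affine.
\end{lemma}

\begin{proof}
Let $I=[-1,\Lambda+1]$. Choose an integer $C\ge1$ that bounds the absolute values of all the coefficients, and of $\omega_e(x)$, $\omega_e'(x)$ and $c_ex$ for $x\in I$. Put $\eta=1/(8n^2C^2)$ and
\[f_e(x)=\frac{(1+\eta b_e)x+\eta a_e}{1-\eta c_ex}=x+\frac{\eta\,\omega_e(x)}{1-\eta c_ex}.\]
On $I$ the denominator is at least $\frac12$, and the determinant $1+\eta b_e+\eta^2a_ec_e$ is positive. If $c_e\neq0$, we extend $f_e$ outside $I$ with slope $1$. So $f_e\in\mathcal M$.

For each vertex $v$, take a variable $x_v$ with range $I$, and impose $|x_v-z|\le2nC\eta$. For each edge $e$ from $v$ to $v'$, impose $x_{v'}\le f_e(x_v)$. Whenever $z\in[0,\Lambda]$ and $|x-z|\le2nC\eta$, we have $x\in I$ and
\begin{equation}\label{eq:error}
|f_e(x)-x-\eta\,\omega_e(z)|\le2nC^2\eta^2+2C^2\eta^2\le\frac\eta{2n}.
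\end{equation}
Summing the constraints around a simple cycle shows that its weight at $z$ is at least $-\frac12$.

Conversely, if all simple cycles have weight at least $1$ at $\lambda$, then the weights $\omega_e(\lambda)-1/n$ have no negative cycle. Let $\psi_v$ be the least weight, in this sense, of a possibly empty path ending at $v$. Then $|\psi_v|\le2nC$, and $\psi_{v'}\le\psi_v+\omega_e(\lambda)-1/n$ on each edge. By \eqref{eq:error}, setting $z=\lambda$ and $x_v=\lambda+\eta\psi_v$ gives a solution.
\end{proof}

\subsection{Schedules}

A \emph{schedule} is a sequence of steps $t=1,\dots,T$, each with a \emph{level} $\ell(t)\ge1$ and a sign $\epsilon_t=\pm1$. The \emph{balance} of level $i$ in a set of steps is the sum of the signs of its steps of level $i$. Write $h_i=2^{i-1}$.

\begin{lemma}\label{lem:schedule}
For each $\rho\ge1$, there is a schedule with $T<6\cdot2^\rho$ steps that uses exactly the levels $1,\dots,\rho$ and has the following properties.
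\begin{enumerate}
\item Every level has balance $-1$, $0$ or $1$ in each prefix, and balance $0$ in the whole schedule.
\item The steps before the first step $\tau_i$ of level $i$ have lower levels, and every level has balance $0$ among them.
\item If $i<\ell(t)$, then the steps $t-h_i$ and $t+h_i$ have level $i$. The steps strictly between these two, other than $t$, have levels below $i$, and every level has balance $0$ among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\overline U$ for the sequence $U$ in reverse order with all signs changed. Let $U_0$ be empty, and let $U_i=U_{i-1},+i,\overline U_{i-1}$. Then $\overline U_i=U_{i-1},-i,\overline U_{i-1}$, and both have $2^i-1$ steps. The schedule is the concatenation, for $i=1,\dots,\rho$, of the blocks
\[\overline U_{i-1}\;U_i\;\overline U_i\;U_{i-1}.\]
Block $i$ has $3\cdot2^i-4$ steps, and every level has balance $0$ in it.

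By induction, all balances in a prefix of $U_i$ are $0$ or $1$, and in the whole of $U_i$ only level $i$ has a nonzero balance. So the balances in a prefix of block $i$ are those of a prefix of $U_{i-1}$ or $U_i$, with $1$ subtracted at level $i-1$ if $i>1$. This gives the first property. The second holds because block $i$ begins with $\overline U_{i-1},U_{i-1},+i$.

A step $t$ of level $j$ is the center of a subsequence $U_{j-1},\pm j,\overline U_{j-1}$. Within it, steps at equal distances from $t$ have equal levels and opposite signs. For $i<j$, the first step of level at least $i$ in $\overline U_{j-1}$ is at position $h_i$ and has level $i$. This gives the third property.
\end{proof}

\subsection{Reading digits}

Fix integers $r,S\ge1$. We will read $k=rS$ digits in $S$ stages of $r$ digits each. Put
\[g=r+\lceil\log(12r+6)\rceil,\qquad B_j=2^{g(S+1-\lceil j/r\rceil)}\quad(0\le j\le k).\]
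Fix an integer $D\ge2B_0$, and put $u_j=D^{10(k+1-j)}$ for $0\le j\le k+1$. A \emph{word} is a sequence $w=(w_1,\dots,w_k)$ of integers with $0\le w_j<B_j$. A word consists of exactly $rgS(S+1)/2$ bits. Define
\[\mu_j(w)=\sum_{i\le j}u_iw_i,\qquad \delta_j=\sum_{i>j}u_i(B_i-1).\]
Then
\begin{equation}\label{eq:tail}
0\le\mu_k(w)-\mu_j(w)\le\delta_j\le Du_{j+1}.
\end{equation}

The graph in the next lemma is called a \emph{reader of depth $j$}. Its \emph{ports} are the numbers $0,\dots,B_j-1$, and the function $a$ is its \emph{tilt}.

\begin{lemma}\label{lem:reader}
Let $0\le j\le k$, and let $a$ be a rational-valued function on the ports with $|a|\le D^2u_{j+1}$. There is a directed graph on $2B_0$ vertices, with weights in $\mathbb Q[\lambda]$ of degree at most $2$, and with distinct vertices $\inp(p)$ and $\out(p)$ for each port $p$. Some of its edges are marked by pairs $(i,d)$. For every word $w$ it has vertex-disjoint simple paths from $\inp(p)$ to $\out(p)$, one for each port, called the \emph{canonical paths} of $w$, such that the following hold.
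\begin{enumerate}
\item The canonical path at $p$ has weight $(\lambda-\mu_j(w))^2+a(p)(\lambda-\mu_j(w))$. The set of marks on it is $\{(i,w_i):1\le i\le j\}$.
\item At $\lambda=\mu_k(w)$, every simple cycle has weight at least $u_j^2/D$. So does every simple path from an input to an output that is not a canonical path of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, join $\inp(p)$ to $\out(p)$ by a single edge of weight $\lambda^2+a(p)\lambda$.

For $j\ge1$, write $j=j_0+\rho$, where $r$ divides $j_0$ and $1\le\rho\le r$. We will add edges to a reader of depth $j_0$. Put $B=B_j$, $\hat u_i=u_{j_0+i}$ and $\hat w_i=w_{j_0+i}$. Take the schedule of \Cref{lem:schedule}, and let $T_i$ be its number of steps of level $i$. A \emph{state} is an integer in $[-rB,(r+1)B)$. There are $W=(2r+1)B$ states, and the choice of $g$ gives
\begin{equation}\label{eq:fit}
(T+1)W\le2^gB=B_{j_0}\le D/2.
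\end{equation}
In particular $8T\le D$ and $3r\le D$. Extend $a$ by zero to all states.

\paragraph{The weight of a run.}
A \emph{run} is a sequence of states $q_0,\dots,q_T$, where $q_0$ is a port and each
\[d_t=\epsilon_t(q_t-q_{t-1})\]
lies in $\{0,\dots,B-1\}$. For a real number $y$, define the weight of the run to be
\[\Phi=y^2+X+\sum_{t=1}^T\frac{\hat u_{\ell(t)}}{T_{\ell(t)}}\big(\hat u_{\ell(t)}d_t^2-2Y_t\big),\]
where
\begin{align*}
X&=a(q_0)y-\sum_{i=1}^\rho\hat u_i\,a(q_{\tau_i-1})\,d_{\tau_i},\\
Y_t&=d_ty-\sum_{i<\ell(t)}\hat u_i\,\epsilon_t\big(q_{t+h_i-1}d_{t+h_i}-q_{t-h_i}d_{t-h_i}\big).
\end{align*}

Fix a word $w$. Put $y=\lambda-\mu_{j_0}(w)$ and $y_i=\lambda-\mu_{j_0+i}(w)$. Call step $t$ \emph{correct} if $d_t=\hat w_{\ell(t)}$. Suppose that all steps of level at most $i$ are correct. By \Cref{lem:schedule}, we have $q_{\tau_i-1}=q_0$, and $q_{t+h_i-1}-q_{t-h_i}=\epsilon_td_t$ whenever $\ell(t)>i$. So the $i$th summand in $X$ is $a(q_0)\hat u_i\hat w_i$, and the $i$th summand in $Y_t$ is $d_t\hat u_i\hat w_i$.

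It follows that if all steps of level below $\ell=\ell(t)$ are correct, then $Y_t=d_ty_{\ell-1}$ and
\begin{equation}\label{eq:telescope}
\hat u_\ell\big(\hat u_\ell d_t^2-2Y_t\big)=(y_{\ell-1}-\hat u_\ell d_t)^2-y_{\ell-1}^2.
\end{equation}
If all steps are correct, then these terms telescope, and
\begin{equation}\label{eq:correct}
\Phi=y_\rho^2+a(q_0)y_\rho.
\end{equation}

Now suppose that $\lambda=\mu_k(w)$, and that $i$ is the least level with an incorrect step. By \eqref{eq:telescope}, the term $y^2$ and the steps of level at most $i$ together contribute
\[\frac1{T_i}\sum_{\ell(t)=i}\big(y_i+\hat u_i(\hat w_i-d_t)\big)^2\ge\frac{\hat u_i^2}{4T},\]
since $0\le y_i\le\hat u_i/2$ by \eqref{eq:tail}. For $\ell(t)>i$, the term $d_ty$ and the summands of $Y_t$ with index below $i$ combine to $d_ty_{i-1}$. As $0\le y_{i-1}\le D\hat u_i$, we get $|Y_t|\le(2r+1)D^2\hat u_i\le D^3\hat u_i$. So the levels above $i$ contribute at most $3rD^3\hat u_i\hat u_{i+1}\le D^4\hat u_i\hat u_{i+1}$ in absolute value. In the same way, $|X|\le D^4\hat u_i\hat u_{i+1}$. Therefore
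\begin{equation}\label{eq:incorrect}
\Phi\ge\frac{2\hat u_i^2}D-\frac{2\hat u_i^2}{D^6}\ge\frac{u_j^2}D.
\end{equation}

\paragraph{The graph.}
Expand $\Phi$, writing $d_ty=\epsilon_t(q_t-q_{t-1})y$. Each term that is linear in $y$ then depends on one state, and each term without $y$ depends on two consecutive states. So
\begin{equation}\label{eq:split}
\Phi=\sum_{t=0}^T\frac{y^2+a'(t,q_t)\,y}{T+1}+\sum_{t=1}^Tc_t(q_{t-1},q_t),
\end{equation}
for rational-valued functions $a'$ and $c_t$ that depend on neither $y$ nor $w$. By \eqref{eq:fit},
\[|a'|\le(T+1)(4W\hat u_1+D^2\hat u_2)\le D^2\hat u_1.\]
There are at most $(T+1)(2r+1)\le D$ terms without $y$, each at most $2D^2\hat u_1^2$ in absolute value. So $|c_t|\le2D^3\hat u_1^2$.

By \eqref{eq:fit}, we can identify the pairs $(t,q)$, where $0\le t\le T$ and $q$ is a state, with distinct ports of a reader of depth $j_0$. Take this reader with tilt $a'$, and tilt zero at unused ports, and divide its weights by $T+1$. Whenever $d=\epsilon_t(q'-q)$ lies in $\{0,\dots,B-1\}$, add an edge from $\out(t-1,q)$ to $\inp(t,q')$ with weight $c_t(q,q')$ and mark $(j_0+\ell(t),d)$. The new input and output of port $p$ are $\inp(0,p)$ and $\out(T,p)$. No vertices are added.

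By the first property in \Cref{lem:schedule}, each port $p$ starts a run in which all steps are correct, and this run ends at $p$. The runs for different ports are translates of each other. The new canonical path at $p$ follows the old canonical paths at the ports $(t,q_t)$, joined by new edges. These paths are simple and disjoint, and carry the required marks. Their weights are as claimed by \eqref{eq:split} and \eqref{eq:correct}.

\paragraph{Other paths and cycles.}
Let $\lambda=\mu_k(w)$, and take a simple cycle or a simple path from a new input to a new output. Either it is a cycle of the old reader, or the new edges cut it into at most $D$ \emph{segments}, each going from an old input to an old output.

An old cycle or a non-canonical segment has weight at least $u_{j_0}^2/(D(T+1))\ge D^{18}\hat u_1^2$. A canonical segment has weight at least $-D^3\hat u_1^2$, by \eqref{eq:tail}. Each of the at most $D$ new edges has weight at least $-2D^3\hat u_1^2$. So if there is an old cycle or a non-canonical segment, the total is at least $(D^{18}-3D^4)\hat u_1^2\ge u_j^2/D$.

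Otherwise, every segment leaves by the port at which it entered, and every new edge increases $t$ by one. So we have a path rather than a cycle, and it follows a run and has weight $\Phi$. Unless it is canonical, some step is incorrect, and \eqref{eq:incorrect} applies.
\end{proof}

The construction is explicit. If the tilt is an integer function, then all coefficients have bit length polynomial in $k$ and $\log D$.

\subsection{Value sets and branching programs}

We define a graph $G_0$ that forces $\lambda$ to be close to some $\mu_k(w)$. It has vertices \emph{start} and \emph{end}, and an edge of weight $-2$ from end to start. For each $j=1,\dots,k$, it also contains its own reader of depth $j-1$. For each port $d$ of this reader, put
\[\alpha_d=u_jd+\delta_j+1,\qquad \gamma_d=u_j(d+1)-1,\]
so that $\gamma_d-\alpha_d\ge2$. The tilt is $a(d)=-\alpha_d-\gamma_d$. We add an edge of weight $\alpha_d\gamma_d$ from start to $\inp(d)$, and an edge of weight $0$ from $\out(d)$ to end. The canonical path of $w$ at port $d$ then closes up to a simple cycle of weight
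\begin{equation}\label{eq:gap}
(y-\alpha_d)(y-\gamma_d)-2,\qquad\text{where }y=\lambda-\mu_{j-1}(w).
\end{equation}

\begin{lemma}\label{lem:gaps}
At $\lambda=\mu_k(w)$, every simple cycle of $G_0$ has weight at least $1$. If $\lambda\in[0,\delta_0]$ and every simple cycle has weight greater than $-1$, then $|\lambda-\mu_k(w)|<1$ for some word $w$.
\end{lemma}

\begin{proof}
At $\lambda=\mu_k(w)$ we have $u_jw_j\le y\le u_jw_j+\delta_j$. So $y\le\alpha_d-1$ or $y\ge\gamma_d+1$ for each $d$, and \eqref{eq:gap} is at least $1$. Every other simple cycle has weight at least $u_k^2/D-2\ge1$, by \Cref{lem:reader}.

For the second statement, we choose the digits of $w$ in order so that $-1<\lambda-\mu_j(w)<\delta_j+1$. This holds for $j=0$. If it holds for $j-1$, then $y$ lies in $(-1,u_j(B_j-1)+\delta_j+1)$. By \eqref{eq:gap}, it lies in none of the intervals $[\alpha_d,\gamma_d]$. So $-1<y-u_jd<\delta_j+1$ for some $0\le d<B_j$, and we take $w_j=d$. Since $\delta_k=0$, this proves the lemma.
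\end{proof}

\thmcomponents*

\begin{proof}
Take $S=r$ and $D=2B_0$, and apply \Cref{lem:convert} to $G_0$ with $\Lambda=\delta_0$. By \Cref{lem:gaps}, the value set of $z$ contains every $\mu_k(w)$, and each of its points is within distance $1$ of one of these. Different words give numbers at least $u_k>2$ apart. So there are at least as many components as words.

Since $g=(1+o(1))r$, there are $2^{(1/2+o(1))r^4}$ words and $2kB_0+3=2^{(1+o(1))r^2}$ variables. For a given $n$, take the largest $r$ that fits and add unused variables.
\end{proof}

A \emph{branching program} is a directed acyclic graph with a source node, whose sinks accept or reject. Every other node reads one input bit, and has one outgoing edge for each value of that bit.

\thmreduction*

\begin{proof}
We may assume that there is exactly one rejecting sink and that it is not the source. Number the nodes $0,\dots,s-1$ in topological order, with the source first and the rejecting sink last. Choose $r$ and $S$ with $rgS(S+1)/2\ge m$, and identify the inputs with $m$ of the bits of a word. Let $D=\max(2B_0,s)$.

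Form $G$ from $G_0$ by adding a vertex for each node, identifying the source with start and the rejecting sink with end. For each edge of the program, say from node $\nu$ to node $\nu'$, add a reader of depth $k$ with tilt zero, and multiply its weights by $(\nu'-\nu)/(s-1)$. Add edges of weight $0$ from $\nu$ to its inputs and from its outputs to $\nu'$. The program edge prescribes one bit of some digit $w_i$. Delete from this reader all edges with a mark $(i,d)$ such that $d$ has the opposite bit. The canonical paths of $w$ survive if $w$ agrees with the program edge, and otherwise none of them does. Apply \Cref{lem:convert} to $G$ with $\Lambda=\delta_0$.

Suppose that the program accepts $w$, and let $\lambda=\mu_k(w)$. The simple cycles of $G_0$ have weight at least $1$, and so do those inside a single new reader. Any other simple cycle follows a path of the program from the source to the rejecting sink, and returns by the edge of weight $-2$. Some edge of that path disagrees with $w$, so the cycle crosses some reader non-canonically, at a cost of at least $u_k^2/(Ds)\ge3$. Its other crossings have nonnegative weight. So all simple cycles have weight at least $1$, and the instance is satisfiable.

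Conversely, take a solution with $z=\lambda$. By \Cref{lem:convert,lem:gaps}, some word $w$ has $|\lambda-\mu_k(w)|<1$. If the program rejected $w$, we could follow its computation along canonical paths. The scale factors along the way sum to $1$, so this would give a simple cycle of weight $(\lambda-\mu_k(w))^2-2<-1$. Hence the program accepts $w$.

The number of variables is $\mathcal O((k+s)B_0)$. With $S=r$ and the least possible $r$, we have $m=(\frac12+o(1))r^4$ and $\log B_0=(1+o(1))r^2=(1+o(1))\sqrt{2m}$. This proves the first bound.

For the second, take $S=1$ and the least $r$ with $rg\ge m$, so that $\log B_0=2g=(2+o(1))\sqrt m$. Every reader of positive depth is now built directly from the reader of depth $0$. So each reader is acyclic, and before scaling, the coefficient of $\lambda^2$ on each of its input-output paths is $1$. Every simple cycle of $G$ therefore uses the edge from end to start, and has coefficient $1$ at $\lambda^2$. Delete the quadratic terms from all edges, and add $\lambda^2$ to the weight of this one edge. No cycle changes its weight, and \Cref{lem:convert} now produces a single non-affine constraint.
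\end{proof}

\section{Conclusion}

We have shown that boundary-boundary guarding has certificates of $\mathcal O(k\log n)$ bits, and that NP-membership holds for all bilinear constraints in two variables. For $\MSAT$, the cost of eliminating all variables but one is $n^{(1/2+o(1))\log n}$, up to a polynomial in the input length. For the decision problem, our negative answer to Stade's question about polynomial time is conditional: it holds unless satisfiability of branching programs can be decided in time $s^{\mathcal O(1)}2^{\mathcal O(\sqrt m)}$.

With only one non-affine constraint, the choice $S=1$ gives value sets with $n^{(1/4-o(1))\log n}$ components. We do not know where between $\frac14$ and $\frac12$ the true constant lies in this case.

We have not settled whether all polynomial constraints in two variables give problems in NP, nor the conjecture of Miltzow and Schmiermann \cite{MiS} that such problems are not $\exists\rr$-hard. An obstacle appears immediately beyond \Cref{thm:bilinear}. The constraints $x_0=0$, $(x_i-x_{i-1})^2\le a_i$ and $x_n\ge t$ are satisfiable exactly when $\sum_i\sqrt{a_i}\ge t$. So allowing general quadratic polynomials in that theorem would place the sum-of-square-roots problem in NP, which to our knowledge is open.

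\end{document}
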